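\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\fd}{\mathfrak d}

\title[Sharp Density Thresholds in Hua's Theorem]
{Sharp Density Thresholds in Hua's Theorem for Prime Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $s\geq7$, the squares of a set of primes of relative lower
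density greater than $1/2$ represent all large $n\equiv s\pmod{24}$ with
$s$ summands. Neither $1/2$ nor $7$ can be lowered. When the summands come
from different sets, of positive relative lower densities
$d_1,\ldots,d_s$, we obtain the same conclusion for every $s\geq5$ under
the sharp condition $d_1+\cdots+d_s>(s+3)/2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

By a theorem of Hua \cite{Hua38}, the equation
\begin{equation}\label{e:hua}
    n=p_1^2+\cdots+p_s^2
\end{equation}
is soluble in primes whenever $s\geq5$ and $n\equiv s\pmod{24}$ is large.
The density version of this theorem confines the primes to a subset $\cP$
of the set $\PP$ of all primes, about which nothing is known except its
relative lower density
\[
    \underline d(\cP)=\liminf_{x\to\infty}\frac{|\cP\cap[1,x]|}{\pi(x)}.
\]
For sums of three primes, Li and Pan \cite{LiPan} used Green's transference
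principle \cite{Green} to treat three sets whose densities add up to more
than $2$, and Shao \cite{Shao} found the exact threshold $5/8$ for a single
set. Salmensuu \cite{Salmensuu} carried the method over to Waring's
problem. For prime squares we use the notation of Lacey, Mousavi, Rahimi
and Vempati \cite{LMRV}.

\begin{definition}
Let $s\geq5$. Call $d\in[0,1]$ \emph{sufficient} if, for each
$\cP\subseteq\PP$ with $\underline d(\cP)>d$, equation \eqref{e:hua} has a
solution in $\cP$ for all large $n\equiv s\pmod{24}$. The threshold $\fd_s$
is the infimum of the sufficient $d$.
\end{definition}

Fixing one summand shows that $\fd_{s+1}\leq\fd_s$, and the primes
$p\equiv\pm1\pmod5$ show that $\fd_s\geq1/2$. Upper bounds were given by
Gao \cite{Gao} for $s\geq44$, by Zhao \cite{Zhao1} for $s\geq8$, and by Lim
\cite{Lim} for $s\geq5$. Lim reached $1/\sqrt2$ for $s\geq13$, and expected
that this could be replaced by $1/2$ in that range. The main theorem of
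\cite{LMRV} is
\[
    \fd_5\leq\frac{6+5\sqrt2}{16},\qquad
    \fd_7\leq\frac{1+3\sqrt2}{7}=0.7489\ldots,\qquad
    \fd_s\leq\frac1{\sqrt2}\quad(s\geq8),
\]
and the same paper shows that $\fd_5\geq7/10$. Zhao \cite{Zhao2} has since
proved $\fd_5\leq299/399=0.7493\ldots$. None of these results determines
$\fd_s$ for any $s$. Our main theorem does so for all $s\geq7$.

\begin{theorem}\label{t:main}
For every integer $s\geq7$,
\[
    \fd_s=\frac12.
\]
For $s=5$ and $s=6$ one has $\fd_s>1/2$.
\end{theorem}

The exact values of $\fd_5$ and $\fd_6$ are not addressed here.

The proof allows a different set for each summand. Let
$\cP_1,\ldots,\cP_s\subseteq\PP$, put $d_i=\underline d(\cP_i)$, and let
$R(n)$ be the number of solutions of \eqref{e:hua} with $p_i\in\cP_i$ for
every $i$.

\begin{theorem}\label{t:asym}
Let $s\geq5$ and $d_1,\ldots,d_s>0$. Assume one of the following.
\begin{enumerate}[label=\textup{(\Alph*)}]
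\item $d_1+d_2+d_3+d_4+d_5>4$.
\item $s\geq6$, and $d_1+d_2>3/2$, \ $d_3+d_4>1$, \ $d_5+d_6>1$.
\item $s\geq7$, and $d_1+d_2>1$, \ $d_3+d_4>1$, \ $d_5+d_6>1$, \ $d_7>1/2$.
\end{enumerate}
Then $R(n)\gg n^{s/2-1}(\log n)^{-s}$ for all sufficiently large
$n\equiv s\pmod{24}$. The implied constant depends only on $s$ and the
$d_i$.
\end{theorem}

This lower bound has the order of magnitude of the unrestricted count. The
theorem becomes false if any single density inequality in (A), (B) or (C)
is made non-strict; see Section~\ref{sec:examples}. Case (C) contains the
upper bound in Theorem~\ref{t:main}. The three cases together give the
quadratic analogue of the theorem of Li and Pan.

\begin{corollary}\label{c:sum}
For every $s\geq5$, the conclusion of Theorem~\ref{t:asym} holds if the
$d_i$ are positive and
\[
    d_1+\cdots+d_s>\frac{s+3}2.
\]
For no $s\geq5$ can the constant $(s+3)/2$ be lowered.
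\end{corollary}

When $s=5$ this replaces Tan's condition $\sum d_i^2>4$ (see
\cite[Section~1]{LMRV}) by $\sum d_i>4$. For five equal sets, the bound of
\cite{Zhao2} is stronger.

Density greater than $1/2$ is not enough for six summands, but we can say
exactly how large a proportion of the integers may be lost.

\begin{theorem}\label{t:six}
Assume that
\begin{enumerate}[label=\textup{(\Alph*)},start=4]
\item $s=6$, and $d_1+d_2>1$, \ $d_3+d_4>1$, \ $d_5+d_6>1$.
\end{enumerate}
Among any five consecutive sufficiently large integers in the progression
$6\pmod{24}$, at least four, including the multiple of $5$, satisfy
$R(n)\gg n^2(\log n)^{-6}$. On the other hand, for every $\varepsilon>0$
there is $\cP\subseteq\PP$ with $\underline d(\cP)>1/2$ such that the sums
of six squares of elements of $\cP$ have upper density at most
$4/5+\varepsilon$ relative to this progression.
\end{theorem}

Our local argument also applies to higher powers. Write $\Z_q=\Z/q\Z$ and
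$\Z_{q,k}=\{x^k:x\in\Z_q^*\}$, and let $R_k$ be the product of the primes
$p$ such that $p\mid k$ or $(p-1)\mid2k$. The next statement was proved for
$s\geq6k-2$ in \cite{LMRV}.

\begin{theorem}\label{t:cover}
Let $k\geq2$, $(q,R_k)=1$ and $s\geq3k$. If $A\subseteq\Z_{q,k}$ and
$|A|>\frac12|\Z_{q,k}|$, then the $s$-fold sumset $sA$ is $\Z_q$. The
bound $3k$ is best possible whenever $3k+1$ is prime.
\end{theorem}

\subsection{Overview of the proof}

Consider seven summands. We localize each $p_i^2$ to an interval and to a
residue class modulo a fixed, highly divisible $W$, in such a way that the
intervals and the classes are compatible with $n$. Let $\alpha_i$ be the
density of $\cP_i$ among the primes that remain available for $p_i$. At
every stage of the localization we preserve the three inequalities
\begin{equation}\label{e:pairs}
    \alpha_1+\alpha_2>1,\qquad \alpha_3+\alpha_4>1,\qquad
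    \alpha_5+\alpha_6>1.
\end{equation}
They force $\alpha_1,\ldots,\alpha_6$ to be positive, which a lower bound
of the same strength for the total would not do. Hu and Gao \cite{HuGao}
used two such inequalities, preserved from one prime modulus to the next,
for sums of four primes.

Modulo an odd prime $p$, a pair can be steered to at least $(p-1)/2$
different sums without lowering its total density. By Cauchy--Davenport,
three pairs reach every residue when $p\geq7$. They reach four residues
modulo $5$, and the seventh summand is needed only for the fifth.

The choice of intervals is less immediate. A set containing a proportion
$d$ of the primes up to $Y$ may lie in $[1,dY]$, and then its squares lie
in a proportion $d^2$ of $[1,Y^2]$. This is the origin of the constant
$1/\sqrt2$ in \cite{Zhao1,Lim,LMRV}. We use the density hypothesis at all
scales at once. With the help of Mann's theorem we show that a pair can be
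steered to more than half of the possible sizes of its sum, so two pairs
already reach the size of $n$.

The remaining pair is then free to be placed in an interval much longer
than the others. For this pair, \eqref{e:pairs} is exactly the condition
under which the vector sieve inequality of Br\"udern and Fouvry \cite{BF}
has a positive main term. Consequently no dense model is needed. When
$s\geq6$, no restriction theorem is needed either.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the classical results that we use.
Section~\ref{sec:comb} contains the selection lemma for intervals.
Residue classes are selected in Section~\ref{sec:arith1}, where
Theorem~\ref{t:cover} is proved, and in Section~\ref{sec:arith2}, which
deals with the prime $5$. Section~\ref{sec:transference} derives the
representation theorems from three estimates, whose proofs occupy
Section~\ref{sec:weights}. The examples in Section~\ref{sec:examples}
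complete the proofs of Theorems~\ref{t:main} and~\ref{t:six} and of
Corollary~\ref{c:sum}.

\section{Preliminaries}\label{sec:prelim}

The letter $p$ denotes a prime, $\phi$ is Euler's function and $\tau$ is
the divisor function. The average of a function $f$ over its finite domain
is $\E f$. Put $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$. For finitely supported
functions on $\Z$ we write $\widehat f(\theta)=\sum_mf(m)e(m\theta)$ and
$(f*g)(m)=\sum_xf(x)g(m-x)$. Fourier inversion and H\"older's inequality
give
\begin{equation}\label{e:holder}
    |(g_1*\cdots*g_s)(m)|\leq\prod_{i=1}^s\|\widehat{g_i}\|_s,
\end{equation}
the norms being those of $L^s(\T)$.

Two addition theorems are needed. For the first, see \cite{TaoVu}.

\begin{theorem}[Cauchy--Davenport]\label{t:CD}
Nonempty sets $A_1,\ldots,A_r\subseteq\Z_p$ satisfy
\[
    |A_1+\cdots+A_r|\geq\min\Bigl\{p,\ 1+\sum_{i=1}^r(|A_i|-1)\Bigr\}.
\]
\end{theorem}

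\begin{theorem}[Mann \cite{Mann}]\label{t:mann}
Let $A,B$ be sets of nonnegative integers, both containing $0$, and let
$r\geq1$. If $|A\cap[1,y]|\geq\sigma y$ and $|B\cap[1,y]|\geq\sigma'y$ for
$y=1,\ldots,r$, then
\[
    |(A+B)\cap[1,r]|\geq\min\{1,\sigma+\sigma'\}\,r.
\]
\end{theorem}

This finite form follows from the usual statement about Schnirelmann
densities on adjoining all integers greater than $r$ to both sets.

The Siegel--Walfisz theorem will be used after a partial summation.

\begin{theorem}[Siegel--Walfisz]\label{t:SW}
Fix $A,B>0$. For $P\geq3$, $0\leq x\leq P$, $q\leq(\log P)^A$ and
$(a,q)=1$,
\[
    \sum_{\substack{p\leq x\\p\equiv a\ (q)}}2p\log p
    =\frac{x^2}{\phi(q)}+O_{A,B}\bigl(P^2(\log P)^{-B}\bigr).
\]
\end{theorem}

On the minor arcs we use a special case of \cite[Theorem~10]{HuaBook}; see
also \cite[Lemma~4.5]{Zhao1}.

\begin{theorem}[Hua]\label{t:hua}
For every $B>0$ there is $\sigma>0$ with the following property. If
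$(h,W)=1$, $(a,q)=1$, $P\geq3$ and
$(\log P)^\sigma<q\leq P^2(\log P)^{-\sigma}$, then
\[
    \sum_{\substack{p\leq P\\p\equiv h\ (W)}}e(ap^2/q)
    \ll_{B,W}P(\log P)^{-B}.
\]
\end{theorem}

\section{Combinatorics}\label{sec:comb}

In this section $[a,b)$ denotes an interval of integers. Put
\[
    \omega_j=\sqrt{j+1}-\sqrt j\quad(j\geq0),\qquad
    \omega(S)=\sum_{j\in S}\omega_j.
\]
If the range of $p^2$ is cut into cells of equal length, then $\omega_j$
is asymptotically proportional to the number of primes in the $j$-th cell.
Since $\omega_j$ decreases, every finite set $S$ satisfies
\begin{equation}\label{e:omega}
    \omega(S)\leq\sqrt{|S|}.
\end{equation}

\subsection{The selection lemma}

Let $J\geq1$. We say that $f\colon[0,J)\to\R$ has \emph{root density
greater than $\theta$} if
\[
    \sum_{0\leq j<M}\omega_jf(j)>\theta\sqrt M\qquad(M=1,\ldots,J).
\]

\begin{lemma}\label{l:select}
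Let $f_i\colon[0,J)\to\R$ have root density greater than $\theta_i$ for
each $i$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For four such functions there are $j_1,\ldots,j_4\in[0,J)$ with
$J-3\leq j_1+\cdots+j_4\leq J$ and
\[
    f_1(j_1)+f_2(j_2)>\theta_1+\theta_2,\qquad
    f_3(j_3)+f_4(j_4)>\theta_3+\theta_4.
\]
\item For three such functions there are $j_1,j_2,j_3\in[0,J)$ with
$J-3\leq j_1+j_2+j_3\leq J$ and
\[
    f_1(j_1)+f_2(j_2)+f_3(j_3)>\theta_1+\theta_2+\theta_3.
\]
\end{enumerate}
\end{lemma}

\subsection{Two consequences of Mann's theorem}

The first lemma turns a bound on cardinalities into a bound for the sumset
on some terminal interval.

\begin{lemma}\label{l:terminal}
Let $A,B\subseteq[0,\ell)$ both contain $0$, and suppose that
$|A|+|B|>\ell/2$. Put $C=A+B+\{0,1\}$. Then
$|C\cap[\ell-r,\ell)|>r/2$ for some $1\leq r\leq\ell$.
\end{lemma}

\begin{proof}
For $a,u\in[0,\ell)$ define
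\[
    \sigma_A(a)=\min_{1\leq y\leq\ell-a}\frac{|A\cap[a,a+y)|}{y},
    \qquad
    \sigma_A^*(u)=\max_{0\leq a\leq u}\sigma_A(a),
\]
and similarly for $B$. Starting from $0$ and repeatedly taking a minimizing
$y$, we partition $[0,\ell)$ into intervals $[a,a+y)$ that contain exactly
$\sigma_A(a)y$ elements of $A$. On each of them
$\sigma_A^*\geq\sigma_A(a)$. Hence $\sum_u\sigma_A^*(u)\geq|A|$, the same
holds for $B$, and
\[
    \sum_{0\leq u<\ell}\bigl(\sigma_A^*(u)+\sigma_B^*(\ell-1-u)\bigr)
    >\frac\ell2.
\]
Take $u$ for which the summand exceeds $1/2$, and let $a\leq u$ and
$b\leq\ell-1-u$ attain the two maxima. Then
\[
    \sigma_A(a)+\sigma_B(b)>\frac12,\qquad r:=\ell-a-b\geq1.
\]
As $0\in A$, we have $\sigma_A(a)\geq\sigma_A(0)>0$, and so $a\in A$.
Likewise $b\in B$.

Now put
\[
    A'=\{0\}\cup\{x-a+1:x\in A,\ x\geq a\},\qquad
    B'=\{0\}\cup\{x'-b+1:x'\in B,\ x'\geq b\}.
\]
For $1\leq y\leq r$ we have $|A'\cap[1,y]|\geq\sigma_A(a)y$ and
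$|B'\cap[1,y]|\geq\sigma_B(b)y$. By Theorem~\ref{t:mann}, more than $r/2$
integers $z\in[1,r]$ lie in $A'+B'$. For each of them, $z+a+b-1$ lies in
$[\ell-r,\ell)$ and has one of the forms $x+x'+1$, $x+b$, $a+x'$ with
$x\in A$ and $x'\in B$. It therefore belongs to $C$.
\end{proof}

\begin{lemma}\label{l:half}
Let $h\colon[0,J)\to\R$ have root density greater than $0$, and put
\[
    T=\{i+j:i,j\in[0,J),\ h(i)+h(j)>0\}+\{0,1\}.
\]
Then $|T\cap[0,J)|>J/2$.
\end{lemma}

\begin{proof}
We show that for each $1\leq M\leq J$ there is $1\leq r\leq M$ with
\begin{equation}\label{e:top}
    |T\cap[M-r,M)|>r/2.
\end{equation}
Using this first with $M=J$, then with $M=J-r$, and so on, we can partition
$[0,J)$ into intervals in each of which $T$ has density greater than $1/2$.

For $\lambda\geq0$ let
\[
    S_\lambda=\{j\in[0,M):h(j)>\lambda\},\qquad
    S'_\lambda=\{j\in[0,M):h(j)\geq-\lambda\}.
\]
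On $[0,M)$ we have
$h=\int_0^\infty(\mathbf1_{S_\lambda}+\mathbf1_{S'_\lambda}-1)\,d\lambda$.
Summing against $\omega_j$, we find $\lambda\geq0$ such that
$S=S_\lambda$ and $S'=S'_\lambda$ satisfy
\begin{equation}\label{e:level}
    \omega(S)+\omega(S')>\sqrt M.
\end{equation}
In particular $S$ is nonempty. Moreover $S+S'+\{0,1\}\subseteq T$, and
$0\in S'$ because $h(0)>0$.

Let $a=\min S$, $\ell=M-a$, $A=S-a$ and $B=S'\cap[0,\ell)$. Both $A$ and
$B$ are subsets of $[0,\ell)$ containing $0$. By \eqref{e:omega},
\[
    \omega(S)\leq\sqrt{|A|},\qquad
    \omega(S')\leq\sqrt{|B|}+\sqrt M-\sqrt\ell.
\]
Thus \eqref{e:level} gives $\sqrt{|A|}+\sqrt{|B|}>\sqrt\ell$, whence
$|A|+|B|>\ell/2$. Since $a+A+B+\{0,1\}\subseteq T$,
Lemma~\ref{l:terminal} yields \eqref{e:top}.
\end{proof}

\subsection{Proof of the selection lemma}

\begin{proof}[Proof of Lemma~\ref{l:select}]
(i) Apply Lemma~\ref{l:half} to $h=f_1+f_2-\theta_1-\theta_2$ and to
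$h'=f_3+f_4-\theta_3-\theta_4$. The resulting sets $T$ and $T'$ each
contain more than half of $[0,J)$, so $J-1\in T+T'$. Hence there are
$j_1,\ldots,j_4\in[0,J)$, with sum between $J-3$ and $J-1$, such that
$h(j_1)+h(j_2)>0$ and $h'(j_3)+h'(j_4)>0$. The first inequality reads
\[
    \bigl(f_1(j_1)+f_2(j_2)\bigr)+\bigl(f_1(j_2)+f_2(j_1)\bigr)
    >2(\theta_1+\theta_2).
\]
After interchanging $j_1$ and $j_2$ if necessary, we have
$f_1(j_1)+f_2(j_2)>\theta_1+\theta_2$. The second pair is treated in the
same way.

(ii) Let $(t_1,t_2,t_3)$ be a uniformly random point of the sphere
$t_1^2+t_2^2+t_3^2=J$, and put $j_i=\lfloor t_i^2\rfloor$. The sum of the
$j_i$ is always in the required range. By Archimedes' theorem on spherical
zones, $|t_i|$ is uniformly distributed between $0$ and $\sqrt J$, so $j_i$
takes the value $j\in[0,J)$ with probability $\omega_j/\sqrt J$. The
expectation of $\sum_if_i(j_i)$ therefore exceeds $\sum_i\theta_i$.
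\end{proof}

\section{Arithmetic I: pairs of power residues}\label{sec:arith1}

\subsection{The arithmetic selection lemma}

\begin{lemma}\label{l:arith}
Let $q\geq1$ and $n\in\Z_q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $k\geq2$, $(q,R_k)=1$ and $r=\lfloor3k/2\rfloor$. For any
$f_1,\ldots,f_{2r}\colon\Z_{q,k}\to\R$ there are
$x_1,\ldots,x_{2r}\in\Z_{q,k}$ with sum $n$ such that
\[
    f_{2j-1}(x_{2j-1})+f_{2j}(x_{2j})\geq\E f_{2j-1}+\E f_{2j}
    \qquad(1\leq j\leq r).
\]
\item Let $q$ be squarefree and coprime to $30$. For any
$f_1,\ldots,f_5\colon\Z_{q,2}\to\R$ there are $x_1,\ldots,x_5\in\Z_{q,2}$
with sum $n$ such that $\sum_if_i(x_i)\geq\sum_i\E f_i$.
\end{enumerate}
\end{lemma}

For $k=2$ we have $R_2=30$ and $r=3$. Part (i) is the analogue for power
residues of the local theorem in \cite{HuGao}. Part (ii), which is used
only in case (A), is essentially the five-variable case of the main lemma
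of \cite[Section~4]{LMRV}; we give a short proof. The application of
Cauchy--Davenport to superlevel sets and the induction over prime factors
follow \cite{LiPan,Shao,LMRV}.

\subsection{Sums modulo a prime}

For real functions $f_1,\ldots,f_t$ on a nonempty set $S\subseteq\Z_p$, put
\[
    \Sigma(f_1,\ldots,f_t)=\Bigl\{x_1+\cdots+x_t:\ x_i\in S,\ \
    \sum_if_i(x_i)\geq\sum_i\E f_i\Bigr\}.
\]

\begin{lemma}\label{l:prime}
Let $m=|S|$. Then $|\Sigma(f_1,f_2)|\geq m$. If $p\geq7$ and $S=\Z_{p,2}$,
then $|\Sigma(f_1,f_2,f_3)|\geq m+2$.
\end{lemma}

\begin{proof}
List the values of $f_i$ as $a_i(0)\geq\cdots\geq a_i(m-1)$, and let
$S_i(j)$ be a set of $j+1$ points on which $f_i\geq a_i(j)$. Call a list of
$m$ tuples $(j_1,\ldots,j_t)$ \emph{balanced} if each coordinate takes each
of the values $0,\ldots,m-1$ once. By averaging, a balanced list contains a
tuple with $\sum_ia_i(j_i)\geq\sum_i\E f_i$. For this tuple,
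\[
    S_1(j_1)+\cdots+S_t(j_t)\subseteq\Sigma(f_1,\ldots,f_t),
\]
and by Theorem~\ref{t:CD} the left side has at least
$\min\{p,1+\sum_ij_i\}$ elements. The list of pairs $(j,m-1-j)$ proves the
first assertion.

For the second, suppose first that $p\geq11$, so that $m=(p-1)/2\geq5$. Put
$h=\lfloor m/2\rfloor$ and consider the $m$ pairs $(j_1,j_2)$ with
$j_2\equiv j_1+h\pmod m$. In increasing order, their sums are
$h,h+1,h+2,\ldots$ if $m$ is odd, and $h,h,h+2,h+2,\ldots$ if $m$ is even.
In both cases the pair in position $l$, counted from $0$, has sum at least
$l+2$. Giving it the third coordinate $m-1-l$ produces a balanced list in
which every triple has sum at least $m+1$, as required.

If $p=7$, take the three cyclic shifts of $(0,1,2)$. Then
$\Sigma(f_1,f_2,f_3)$ contains two distinct translates of $S=\{1,2,4\}$.
Each nonzero residue is a difference of elements of $S$ in exactly one way,
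so these translates share one point, and their union has $5=m+2$ elements.
\end{proof}

\subsection{General moduli}

\begin{proof}[Proof of Lemma~\ref{l:arith}]
The case $q=1$ is trivial.

\emph{Primes.} Let $q=p$. In (i), $p$ is odd, and
$m=|\Z_{p,k}|=(p-1)/(k,p-1)$ is at least $3$ because $(p-1)\nmid2k$. If $k$
is even, then $r=3k/2$. If $k$ is odd, then $m$ is even, so $m\geq4$, and
$r=(3k-1)/2\geq4k/3$. In either case
\[
    r(m-1)\geq km\geq p-1.
\]
By Lemma~\ref{l:prime} and Theorem~\ref{t:CD}, the $r$ sets
$\Sigma(f_{2j-1},f_{2j})$ have sumset $\Z_p$, which is the assertion. In
(ii), Lemma~\ref{l:prime} gives
$|\Sigma(f_1,f_2)|+|\Sigma(f_3,f_4,f_5)|\geq p+1$, so these two sets have
sumset $\Z_p$.

\emph{Prime powers.} This step concerns (i) only. Let $q=p^a$. As
$p\nmid k$, Hensel's lemma shows that $\Z_{q,k}$ is the full preimage of
$\Z_{p,k}$. Apply the prime case to the averages of the $f_i$ over the
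fibres, and call the selected residues $y_1,\ldots,y_{2r}$. Choose
$z_1,\ldots,z_r\in\Z_q$ with sum $n$ and
$z_j\equiv y_{2j-1}+y_{2j}\pmod p$. When $x$ runs through the fibre over
$y_{2j-1}$, the element $z_j-x$ runs through the fibre over $y_{2j}$. So
the average of $f_{2j-1}(x)+f_{2j}(z_j-x)$ is at least
$\E f_{2j-1}+\E f_{2j}$, and we take $x_{2j-1}=x$ and $x_{2j}=z_j-x$ for a
maximizing $x$.

\emph{Products.} Suppose that one of the two assertions holds for coprime
moduli $q_1$ and $q_2$, and identify $\Z_{q_1q_2,k}$ with
$\Z_{q_1,k}\times\Z_{q_2,k}$. Apply it modulo $q_1$ to the functions
$y\mapsto\E f_i(y,\cdot)$ to obtain residues $y_i$. Then apply it modulo
$q_2$ to the functions $f_i(y_i,\cdot)$ to obtain residues $z_i$. The
elements $x_i=(y_i,z_i)$ have sum $n$, and the inequalities from the two
steps combine to give the required ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
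Take every $f_i=\mathbf1_A$ in Lemma~\ref{l:arith}(i). Each selected pair
has total value greater than $1$, so both of its members lie in $A$. Hence
$(2r)A=\Z_q$, and $2r\leq3k\leq s$. If $p=3k+1$ is prime, then
$p\nmid R_k$ and $|\Z_{p,k}|=3$. A two-element set $A\subseteq\Z_{p,k}$ has
$|sA|\leq s+1$, so $sA\neq\Z_p$ for $s<3k$.
\end{proof}

\section{\texorpdfstring{Arithmetic II: the prime $5$}
{Arithmetic II: the prime 5}}\label{sec:arith2}

Let $0<\zeta<1$. A vector in $[0,1]^s$ satisfies one of the conditions
(A)--(D) \emph{with margin $\zeta$} if all its entries are at least
$\zeta$ and, in each density inequality of that condition, the left side
exceeds the right side by at least $\zeta$. A set $E\subseteq\Z_5$ will be
called \emph{adequate} if $E=\Z_5$ in cases (A), (B) and (C), and if
$0\in E$ and $|E|\geq4$ in case (D).

\begin{lemma}\label{l:local}
Let $W=120q$, where $q$ is squarefree and coprime to $30$. Let
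$F_1,\ldots,F_s\colon\Z_{W,2}\to[0,1]$, and suppose that
$(\E F_1,\ldots,\E F_s)$ satisfies one of \textup{(A)--(D)} with margin
$\zeta$. Then there is an adequate set $E$ with the following property. For
every $n\equiv s\pmod{24}$ whose residue modulo $5$ lies in $E$, there are
$b_1,\ldots,b_s\in\Z_{W,2}$ such that
\[
    b_1+\cdots+b_s\equiv n\pmod W,\qquad
    F_1(b_1)+F_2(b_2)\geq1+\zeta,\qquad
    F_i(b_i)\geq\zeta\quad(3\leq i\leq s).
\]
\end{lemma}

\subsection{Functions on two points}

We have $\Z_{5,2}=\{\pm1\}$. For $g,g'\colon\{\pm1\}\to[0,1]$, define
subsets of $\Z_5$ by
\[
    D(g)=\{\epsilon:g(\epsilon)\geq\zeta\},\qquad
    D(g,g')=\{\epsilon+\epsilon':g(\epsilon)+g'(\epsilon')\geq1+\zeta\}.
\]

\begin{lemma}\label{l:two}
\textup{(i)} If $\E g\geq\zeta$, then $|D(g)|\geq1$. If
$\E g\geq(1+\zeta)/2$, then $|D(g)|=2$.

\textup{(ii)} If $\E g+\E g'\geq1+\zeta$, then $0\in D(g,g')$ and
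$|D(g,g')|\geq2$. If $\E g+\E g'\geq(3+\zeta)/2$, then $|D(g,g')|=3$.
\end{lemma}

\begin{proof}
Part (i) holds because $\max g\geq\E g$ and $\min g\geq2\E g-1$. The latter
inequality also gives the last assertion of (ii). Finally, $\E g+\E g'$ is
the average over $\epsilon$ of $g(\epsilon)+g'(-\epsilon)$, and also of
$g(\epsilon)+g'(\epsilon)$. If it is at least $1+\zeta$, then $D(g,g')$
contains $0$ and one of $\pm2$.
\end{proof}

\subsection{Proof of the quadratic local lemma}

\begin{proof}[Proof of Lemma~\ref{l:local}]
Since $\Z_{24,2}=\{1\}$, the congruence modulo $24$ is automatic. We write
the elements of $\Z_{W,2}$ as $(\epsilon,y)\in\{\pm1\}\times\Z_{q,2}$.

\emph{Cases \textup{(B), (C), (D)}.} Here we treat the prime $5$ first. Put
$g_i(\epsilon)=\E F_i(\epsilon,\cdot)$ and
\[
    E=D(g_1,g_2)+D(g_3,g_4)+D(g_5,g_6)+\sum_{7\leq i\leq s}D(g_i).
\]
By Lemma~\ref{l:two}, all the summands are nonempty, and each of the first
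three contains $0$ and another element. In addition, $|D(g_1,g_2)|=3$ in
case (B) and $|D(g_7)|=2$ in case (C). Theorem~\ref{t:CD} shows that $E$ is
adequate.

Given $n$, choose signs $\epsilon_1,\ldots,\epsilon_s$ that exhibit its
residue as an element of $E$. For $i\geq7$, choose $y_i$ with
$F_i(\epsilon_i,y_i)\geq g_i(\epsilon_i)\geq\zeta$. Apply
Lemma~\ref{l:arith}(i), with $k=2$ and target $n-\sum_{i\geq7}y_i$, to the
functions $F_i(\epsilon_i,\cdot)$ for $i\leq6$. It gives $y_1,\ldots,y_6$
such that the elements $b_i=(\epsilon_i,y_i)$ have sum $n$ and
\[
    F_{2j-1}(b_{2j-1})+F_{2j}(b_{2j})\geq1+\zeta\qquad(j=1,2,3).
\]
As $F_i\leq1$, each of these six values is at least $\zeta$.

\emph{Case \textup{(A)}.} Here we treat the prime $5$ last, as is done for
five summands in \cite[Section~5]{LMRV}. Let $n\equiv s\pmod{24}$. For
$i\geq6$, fix $b_i$ with $F_i(b_i)\geq\zeta$, and put
$n'=n-\sum_{i\geq6}b_i$. Apply Lemma~\ref{l:arith}(ii) to the functions
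$y\mapsto\E F_i(\cdot,y)$. We obtain $y_1,\ldots,y_5$ with sum $n'$ modulo
$q$ such that the functions $g_i=F_i(\cdot,y_i)$ satisfy
$\sum_{i\leq5}\E g_i\geq4+\zeta$. The four numbers
\[
    2-\E g_1-\E g_2,\qquad1-\E g_3,\qquad1-\E g_4,\qquad1-\E g_5
\]
are nonnegative and have sum at most $1-\zeta$. So none of them exceeds
$1-\zeta$, and at most one exceeds $(1-\zeta)/2$. By Lemma~\ref{l:two}, the
sets $D(g_1,g_2)$, $D(g_3)$, $D(g_4)$, $D(g_5)$ are nonempty and their
cardinalities add up to at least $8$. Their sumset is $\Z_5$ by
Theorem~\ref{t:CD}. We choose the signs $\epsilon_1,\ldots,\epsilon_5$
accordingly, with sum $n'$ modulo $5$, and put $b_i=(\epsilon_i,y_i)$.
\end{proof}

\section{Analysis and the vector sieve}\label{sec:transference}

\subsection{\texorpdfstring{The $W$-trick}{The W-trick}}

Let $w>5$ and $W=8\prod_{2<p<w}p$; this modulus has the form required in
Lemma~\ref{l:local}. We keep $w$ fixed while the integer $N$ tends to
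infinity. The $o(\cdot)$ terms, and the meaning of ``large $N$'', may depend
on $w$. Implied constants may depend on $s$, but they depend on $w$ only
where a subscript says so.

Represent each $b\in\Z_{W,2}$ by an integer $1\leq b<W$. For a real
interval $I=(u,v]\subseteq(0,1]$, let $\chi_I$ be the indicator function of
the integers in $NI=(uN,vN]$. Let $\PP(I,b)$ be the set of primes $p$ such
that $p^2=Wm+b$ for an integer $m\in NI$. We use the flat weight of
\cite{Zhao1}, restricted to $I$:
\[
    \nu_{I,b}(m)=
    \begin{cases}
    \dfrac{|\Z_{W,2}|}{W}\,2p\log p,&Wm+b=p^2\text{ with }p\in\PP(I,b),\\[1mm]
    0,&\text{otherwise}.
    \end{cases}
\]
Let $\nu^{(i)}_{I,b}$ be the same function with the further restriction
$p\in\cP_i$. Each $b$ has $\phi(W)/|\Z_{W,2}|$ square roots modulo $W$, so
Theorem~\ref{t:SW} gives, uniformly in $I$ and $b$,
\begin{equation}\label{e:mass}
    \sum_m\nu_{I,b}(m)=(v-u)N+o(N).
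\end{equation}

\subsection{The three inputs}

The following lemmas are proved in Section~\ref{sec:weights}.

\begin{lemma}[Pseudorandomness in mean]\label{l:pseudo}
Let $s\geq5$. For large $N$, and all $I$ and $b$,
\[
    \|\widehat{\nu_{I,b}}-\widehat{\chi_I}\|_s\ll w^{-1/(4s)}N^{1-1/s}.
\]
\end{lemma}

\begin{lemma}[Moments]\label{l:moment}
Let $s\geq5$. For large $N$, all $I$ and $b$, and every $f$ with
$0\leq f\leq\nu_{I,b}$, we have $\|\widehat f\|_s\ll N^{1-1/s}$.
\end{lemma}

\begin{definition}
Let $\eta,\delta,\gamma\in(0,1)$. Functions $f_1,\ldots,f_s$ with
$0\leq f_i\leq\nu_{I_i,b_i}$ form an
\emph{$(\eta,\delta,\gamma)$-configuration} if $I_1=I_2=(u,v]$ with
$v-u\geq\delta$, and
\begin{gather}
    |u+v+t_3+\cdots+t_s-1|\leq\frac{\eta\delta}{10}
    \qquad\text{for all }t_3\in I_3,\ldots,t_s\in I_s,\label{e:position}\\
    \sum_m\bigl(f_1(m)+f_2(m)\bigr)\geq(1+\eta)(v-u)N,\qquad
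    \sum_mf_i(m)\geq\gamma N\quad(3\leq i\leq s).\label{e:masses}
\end{gather}
\end{definition}

\begin{lemma}[Localization]\label{l:localize}
Suppose that $d_1,\ldots,d_s$ are positive and satisfy one of
\textup{(A)--(D)}. There are $\eta,\delta,\gamma\in(0,1)$, depending only
on $s$ and the $d_i$, such that for each $w>5$ and all large $N$ there is
an adequate set $E\subseteq\Z_5$ with the following property. For every
$n\equiv s\pmod{24}$ whose residue modulo $5$ lies in $E$, there are
intervals $I_i$ and residues $b_i\in\Z_{W,2}$ such that
$b_1+\cdots+b_s\equiv n\pmod W$ and the functions $f_i=\nu^{(i)}_{I_i,b_i}$
form an $(\eta,\delta,\gamma)$-configuration.
\end{lemma}

\subsection{Counting solutions}

\begin{lemma}\label{l:count}
Let $s\geq5$, let $w$ be sufficiently large in terms of
$s,\eta,\delta,\gamma$, and let $N$ be large. Then every
$(\eta,\delta,\gamma)$-configuration satisfies
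\[
    (f_1*\cdots*f_s)(m)\geq\tfrac14\eta\delta\gamma^{s-2}N^{s-1}
    \qquad\text{whenever }|m-N|\leq s.
\]
\end{lemma}

\begin{proof}
Write $\nu_i=\nu_{I_i,b_i}$, $\chi=\chi_{I_1}$ and $F=f_3*\cdots*f_s$.
Expanding $(\nu_1-f_1)*(\nu_2-f_2)\geq0$ gives the vector sieve inequality
\[
    f_1*f_2\geq f_1*\nu_2+\nu_1*f_2-\nu_1*\nu_2.
\]
Its right side equals $H+H'$, where
\begin{align*}
    H&=f_1*\chi+\chi*f_2-\chi*\chi,\\
    H'&=f_1*(\nu_2-\chi)+(\nu_1-\chi)*f_2
        -(\nu_1-\chi)*\nu_2-\chi*(\nu_2-\chi).
\end{align*}
Parseval's identity and the trivial bound give
$\|\widehat\chi\|_s\leq N^{1-1/s}$. Each term of $H'$ has a factor
$\nu_i-\chi$. Since $F\geq0$, it follows from \eqref{e:holder} and
Lemmas~\ref{l:pseudo} and~\ref{l:moment} that
\begin{equation}\label{e:sieved}
    (f_1*\cdots*f_s)(m)\geq(H*F)(m)-O\bigl(w^{-1/(4s)}N^{s-1}\bigr).
\end{equation}

Suppose that $F(m-y)\neq0$, and write $y=(u+v)N+\Delta$. By
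\eqref{e:position}, $|\Delta|\leq\eta\delta N/10+s$. We have $\chi(y-z)=1$
exactly when $uN+\Delta\leq z<vN+\Delta$. This holds for all
$z\in(uN,vN]$ outside an interval of length at most $|\Delta|+1$, so
\eqref{e:mass} gives
\[
    (f_i*\chi)(y)\geq\sum_zf_i(z)-\frac{\eta\delta N}{10}-o(N)
    \qquad(i=1,2).
\]
Also $(\chi*\chi)(y)\leq(v-u)N+1$. By \eqref{e:masses}, for large $N$,
\[
    H(y)\geq\eta(v-u)N-\frac{\eta\delta N}5-o(N)\geq\frac{\eta\delta N}2.
\]
The total mass of $F$ is at least $(\gamma N)^{s-2}$, and hence
$(H*F)(m)\geq\frac12\eta\delta\gamma^{s-2}N^{s-1}$. For large $w$ the error
in \eqref{e:sieved} is at most half of this.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:asym} and of the first part of
Theorem~\ref{t:six}]
Take $\eta,\delta,\gamma$ from Lemma~\ref{l:localize}. They do not depend
on $w$, so we may now fix $w$ as in Lemma~\ref{l:count}. Let $N$ be large,
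and let $E$ be the adequate set attached to it. Consider an integer
$n\equiv s\pmod{24}$ with
\begin{equation}\label{e:window}
    WN\leq n<W(N+2)
\end{equation}
whose residue modulo $5$ lies in $E$. With the $b_i$ and $f_i$ of
Lemma~\ref{l:localize}, the number $m=(n-b_1-\cdots-b_s)/W$ is an integer
and $|m-N|\leq s$. By Lemma~\ref{l:count},
\[
    \sum_{m_1+\cdots+m_s=m}f_1(m_1)\cdots f_s(m_s)
    \geq\tfrac14\eta\delta\gamma^{s-2}N^{s-1}.
\]
In a nonzero term we have $Wm_i+b_i=p_i^2$ with $p_i\in\cP_i$, and these
primes solve \eqref{e:hua}. Each term is $O_w(N^{s/2}(\log N)^s)$.
Therefore $R(n)\gg n^{s/2-1}(\log n)^{-s}$, with a constant depending only
on $s$ and the $d_i$.

In cases (A), (B) and (C) we have $E=\Z_5$, which proves
Theorem~\ref{t:asym}. In case (D), note that $W\geq120$. Five consecutive
members of the progression $6\pmod{24}$ therefore lie in a single range
\eqref{e:window}, and they are distinct modulo $5$. Since $0\in E$ and
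$|E|\geq4$, the first part of Theorem~\ref{t:six} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $s\geq7$ and $\underline d(\cP)>1/2$, then (C) holds with
$\cP_1=\cdots=\cP_s=\cP$. Thus $\fd_s\leq1/2$. The lower bounds
$\fd_s\geq1/2$ and $\fd_5\geq\fd_6>1/2$ come from the examples in
Section~\ref{sec:examples}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sum}]
Arrange that $d_1\geq\cdots\geq d_s$. If $s\geq7$ and $d_7>1/2$, then (C)
holds. Otherwise, put $t=6$ if $s\geq6$ and $d_6>1/2$, and put $t=5$ if
not. Then $d_i\leq1/2$ for $i>t$, so $d_1+\cdots+d_t>(t+3)/2$. For $t=5$
this is (A). For $t=6$ it gives $d_1+d_2>3/2$, and (B) holds because
$d_6>1/2$. Sharpness is shown in Section~\ref{sec:examples}.
\end{proof}

\section{Estimates for the prime-square weights}\label{sec:weights}

Throughout this section $Y=(WN)^{1/2}$ and $L=\log N$. All primes that
occur are at most $2Y$.

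\subsection{Circle-method estimates}

The major and minor arc calculations below are standard; compare
\cite[Section~4]{Zhao1} and \cite[Section~7]{LMRV}. We give them because we
need an integral estimate, on subintervals and with $w$ fixed.

\begin{proof}[Proof of Lemma~\ref{l:pseudo}]
Write $\nu=\nu_{I,b}$ and $\chi=\chi_I$. By \eqref{e:mass},
$\|\widehat\nu-\widehat\chi\|_\infty\leq3N$ for large $N$. It is therefore
enough to show that, uniformly in $I$ and $b$,
\begin{equation}\label{e:fifth}
    \int_\T|\widehat\nu-\widehat\chi|^5\ll w^{-1/4}N^4+o(N^4).
\end{equation}
Let $\sigma$ correspond to $B=9$ in Theorem~\ref{t:hua}, and put
$Q=L^{\sigma+18}$. For $q\leq Q$ and $a\in\Z_q^*$, let $\mathfrak M(q,a)$
be the arc of radius $Q/N$ about $a/q$. Let $\mathfrak m$ be the complement
of the union of these arcs.

\emph{Major arcs.} Let $G(q,a)$ be the average of $e(a(x^2-b)/(qW))$ over
the $\phi(qW)/|\Z_{W,2}|$ classes $x\in\Z_{qW}^*$ with
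$x^2\equiv b\pmod W$. Sort the primes into these classes and apply
Theorem~\ref{t:SW}; the primes dividing $q$ contribute negligibly.
Uniformly in $t$, we obtain
\[
    \sum_{m\leq t}\bigl(\nu(m)e(am/q)-G(q,a)\chi(m)\bigr)\ll_wNQ^{-2}.
\]
Partial summation now gives
\begin{equation}\label{e:major}
    \widehat\nu(a/q+\beta)=G(q,a)\widehat\chi(\beta)+O_w(N/Q)
    \qquad(|\beta|\leq Q/N).
\end{equation}
The major arcs have total measure at most $2Q^3/N$, so the fifth power of
the error term has integral $o(N^4)$ over them.

Clearly $G(1,0)=1$. For $q>1$, write $q=q_1q_2$, where $q_2$ is the largest
divisor of $q$ coprime to $W$. Squaring is a homomorphism on $\Z_{qW}^*$,
so $G(q,a)$ is the average of $e(az/q)$ over those $z\in\Z_q$ for which
$b+Wz\in\Z_{qW,2}$. Since $8\mid W$, Hensel's lemma shows that $b+Wz$ is
always a reduced square modulo $q_1W$. The condition on $z$ is thus
invariant under $z\mapsto z+q_2$. It follows that
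$G(q,a)=e(a/q_1)G(q,a)$, and so $G(q,a)=0$ unless $q_1=1$.

If $q_1=1$, then $q$ is odd and $q\geq w$. Take $a'$ with
$Wa'\equiv a\pmod q$. By the Chinese remainder theorem and M\"obius
inversion,
\[
    \phi(q)|G(q,a)|=\Bigl|\sum_{x\in\Z_q^*}e\Bigl(\frac{a'x^2}q\Bigr)\Bigr|
    \leq\sum_{d\mid q}\Bigl|\sum_{y\bmod q/d}
        e\Bigl(\frac{a'dy^2}{q/d}\Bigr)\Bigr|
    \leq\tau(q)\sqrt q,
\]
because the inner Gauss sum has absolute value
$\sqrt{(q/d)\gcd(d,q/d)}$. Hence $|G(q,a)|\ll q^{-9/20}$. As
$\int_\T|\widehat\chi|^5\leq N^4$, we conclude from \eqref{e:major} that
\begin{gather*}
    \int_{\mathfrak M(1,0)}|\widehat\nu-\widehat\chi|^5=o(N^4),\\
    \sum_{1<q\leq Q}\sum_{a\in\Z_q^*}\int_{\mathfrak M(q,a)}|\widehat\nu|^5
    \ll N^4\sum_{q\geq w}q^{-5/4}+o(N^4)\ll w^{-1/4}N^4+o(N^4).
\end{gather*}
Moreover $|\widehat\chi(\theta)|\leq1/|\theta|$ for $0<|\theta|\leq1/2$, so
the integral of $|\widehat\chi|^5$ outside $\mathfrak M(1,0)$ is
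$O(N^4Q^{-4})$.

\emph{Minor arcs.} Let $\theta\in\mathfrak m$. By Dirichlet's theorem,
$\theta=a/q+\beta$ with $(a,q)=1$, $q\leq N/Q$ and $|\beta|\leq Q/(qN)$.
Necessarily $q>Q$, so $|\beta|\leq1/N$. In lowest terms, $a/(qW)$ has a
denominator $q'$ with $Q<q'\leq Y^2/Q$. For large $N$, the choice of $Q$
makes Theorem~\ref{t:hua} applicable whenever $YL^{-9}\leq P\leq2Y$. Using
the trivial bound for smaller $P$, we get
\[
    \sum_{\substack{p\leq P\\p^2\equiv b\ (W)}}
    e\Bigl(\frac{ap^2}{qW}\Bigr)\ll_wYL^{-9}\qquad(P\leq2Y).
\]
On $[1,2Y]$, the function $2y(\log y)e(\beta y^2/W)$ has supremum and total
variation $O(YL)$. Partial summation gives
$\widehat\nu(\theta)\ll_wNL^{-8}$.

A positive integer $l$ has at most $4\tau(l)$ representations as a sum of
two squares, and $\sum_{l\leq x}\tau(l)^2\ll x(\log x)^3$. By
orthogonality,
\[
    \int_\T|\widehat\nu|^4\ll(YL)^4\sum_{l\leq8Y^2}\tau(l)^2\ll_wN^3L^7.
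\]
Thus $\int_{\mathfrak m}|\widehat\nu|^5\ll_wN^4/L$, which completes the
proof of \eqref{e:fifth}.
\end{proof}

\subsection{Moment estimates}

\begin{proof}[Proof of Lemma~\ref{l:moment}]
Write $\nu=\nu_{I,b}$. Since $0\leq f*f*f\leq\nu*\nu*\nu$, Parseval's
identity and Lemma~\ref{l:pseudo} give
\[
    \|\widehat f\|_6\leq\|\widehat\nu\|_6
    \leq\|\widehat{\chi_I}\|_6+\|\widehat\nu-\widehat{\chi_I}\|_6
    \ll N^{5/6}.
\]
Together with $\|\widehat f\|_\infty\leq2N$, this proves the lemma for all
$s\geq6$.

For $s=5$ we quote the restriction estimate of
\cite[Sections~6.2 and~7.2]{LMRV}, which follows the method of Bourgain
\cite{Bourgain} and Zhao \cite{Zhao1}. With exponent $5$, it states the
following. If $N$ is large, $3<w\leq\log\log\log N$, and $h$ is supported
on the integers $1\leq m\leq N$ for which $Wm+b$ is the square of a prime
$p$, with $|h(m)|\leq|\Z_{W,2}|W^{-1}Y\log p$ there, then
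$\|\widehat h\|_5\ll N^{4/5}$ with an absolute implied constant. We apply
this to $h=f/4$.
\end{proof}

\subsection{Choice of intervals and residues}

\begin{proof}[Proof of Lemma~\ref{l:localize}]
Choose $0<\eta<1/10$ such that $(d_1,\ldots,d_s)$ satisfies the condition in
force with margin $10\eta$. Put $u_l=\frac14(1+\eta)^{-l}$, and fix
$l_0\geq1$ with $\sqrt{u_{l_0}/u_0}\leq\eta/4$. Set
\[
    \delta=\eta u_{l_0},\qquad
    K=\Bigl\lceil\frac{10s}{\eta\delta}\Bigr\rceil,\qquad
    \gamma=\Bigl(\frac\eta{4K}\Bigr)^2.
\]
These parameters do not involve $w$. We use only the finitely many
intervals $(u_l,u_{l-1}]$ with $1\leq l\leq l_0$ and
$C_j=(j/K,(j+1)/K]$ with $0\leq j<K$.

For a fixed interval $I=(u,v]$, the prime number theorem in arithmetic
progressions gives
\begin{equation}\label{e:count}
    |\PP(I,b)|=\bigl(\sqrt v-\sqrt u+o(1)\bigr)\frac{\pi(Y)}{|\Z_{W,2}|}.
\end{equation}
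Define
\[
    \rho_i(I,b)=\frac{|\cP_i\cap\PP(I,b)|}{|\PP(I,b)|}\in[0,1],\qquad
    \rho_i(I)=\E\,\rho_i(I,\cdot).
\]
The union over $b$ of the sets $\PP(I,b)$ differs by $O_w(1)$ elements from
the set of primes in $(\sqrt u\,Y,\sqrt v\,Y]$. Hence
\begin{equation}\label{e:rho}
    (\sqrt v-\sqrt u)\,\rho_i(I)
    =\frac{|\cP_i\cap(\sqrt u\,Y,\sqrt v\,Y]|}{\pi(Y)}+o(1).
\end{equation}

\emph{The first pair.} Summing \eqref{e:rho}, we find
\[
    \sum_{l=1}^{l_0}\bigl(\sqrt{u_{l-1}}-\sqrt{u_l}\bigr)
    \rho_i\bigl((u_l,u_{l-1}]\bigr)
    \geq d_i\sqrt{u_0}-\sqrt{u_{l_0}}-o(1)
    \geq\Bigl(d_i-\frac\eta2\Bigr)\sqrt{u_0}.
\]
The coefficients on the left have sum less than $\sqrt{u_0}$. Adding the
cases $i=1$ and $i=2$, we see that one of these intervals, say
$I_1=I_2=(u,v]$, satisfies
\[
    \rho_1(I_1)+\rho_2(I_2)\geq d_1+d_2-\eta.
\]
Note that $v=(1+\eta)u$, $v-u\geq\delta$ and $u+v\leq1/2$.

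\emph{The other intervals.} Put $J=\lfloor K(1-u-v)\rfloor$, so that
$1\leq J\leq K$. For $1\leq M\leq J$, \eqref{e:rho} gives
\[
    \sum_{0\leq j<M}\omega_j\rho_i(C_j)
    =\sqrt K\,\frac{|\cP_i\cap[1,\sqrt{M/K}\,Y]|}{\pi(Y)}+o(1)
    \geq d_i\sqrt M-o(1).
\]
For large $N$, the function $j\mapsto\rho_i(C_j)$ thus has root density
greater than $d_i-\eta$. In case (A), choose $j_3,j_4,j_5$ by
Lemma~\ref{l:select}(ii). In the other cases, choose $j_3,j_4,j_5,j_6$ by
Lemma~\ref{l:select}(i). For every remaining index $i$ put $j_i=0$; the
case $M=1$ shows that $\rho_i(C_0)>d_i-\eta$. Let $I_i=C_{j_i}$ for
$i\geq3$.

Since $J-3\leq j_3+\cdots+j_s\leq J$, any $t_i\in I_i$ satisfy
\[
    -\frac4K\leq u+v+t_3+\cdots+t_s-1\leq\frac{s-2}K.
\]
This gives \eqref{e:position}. In passing from the $d_i$ to the
$\rho_i(I_i)$, no inequality of the condition has lost more than $4\eta$.
Hence $(\rho_1(I_1),\ldots,\rho_s(I_s))$ satisfies the same condition with
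margin $6\eta$. Here the lower bound for an entry that occurs in a sum
follows from the bound for that sum, as all entries are at most $1$.

\emph{The residues.} Apply Lemma~\ref{l:local} with
$F_i=\rho_i(I_i,\cdot)$ and $\zeta=6\eta$. It supplies $E$ and, for each
relevant $n$, residues $b_i$ with sum $n$ modulo $W$ such that
\[
    \rho_1(I_1,b_1)+\rho_2(I_2,b_2)\geq1+6\eta,\qquad
    \rho_i(I_i,b_i)\geq\eta\quad(3\leq i\leq s).
\]

\emph{The masses.} Let $f_i=\nu^{(i)}_{I_i,b_i}$. For $i=1,2$ and large
$N$, any two nonzero values of $\nu_{I_i,b_i}$ have ratio at most $1+\eta$,
because $v=(1+\eta)u$. By \eqref{e:mass},
\[
    \sum_m\bigl(f_1(m)+f_2(m)\bigr)
    \geq\frac{1+6\eta}{1+\eta}(v-u)N-o(N)\geq(1+\eta)(v-u)N.
\]
Now let $i\geq3$, and put $\kappa=\eta/(4K)$. We have
$\sqrt{(j+1)/K}-\sqrt{j/K}\geq1/(2K)$ for $j<K$. By \eqref{e:count}, the
set $\cP_i\cap\PP(I_i,b_i)$ has at least
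$(2\kappa-o(1))\pi(Y)/|\Z_{W,2}|$ elements, and at most
$(\kappa+o(1))\pi(Y)/|\Z_{W,2}|$ of them are below $\kappa Y$. Therefore
\[
    \sum_mf_i(m)\geq(\kappa-o(1))\frac{\pi(Y)}{W}\,
    2\kappa Y\log(\kappa Y)=(2\kappa^2-o(1))N\geq\gamma N.
\]
This proves \eqref{e:masses}.
\end{proof}

\section{Counterexamples}\label{sec:examples}

\subsection{\texorpdfstring{The obstruction modulo $5$}
{The obstruction modulo 5}}

The set $\cP^+=\{p:p\equiv\pm1\pmod5\}$ has relative density $1/2$, and
every sum of $s$ squares of its elements is $s$ modulo $5$. As noted in
\cite{LMRV}, this gives $\fd_s\geq1/2$.

More generally, take $\cP_i=\PP\setminus\{5\}$ for three indices $i$, and
$\cP_i=\cP^+$ for the others. A sum of three terms $\pm1$ is never
divisible by $5$, so $R(n)=0$ whenever $n\equiv s-3\pmod5$. Here
$d_1+\cdots+d_s=(s+3)/2$, which shows that Corollary~\ref{c:sum} is sharp.

The three indices can be chosen so that any prescribed density inequality
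in Theorem~\ref{t:asym} becomes an equality, while the others in the same
condition remain strict. For (A), take $\{1,2,3\}$. For (B), take
$\{1,3,5\}$, $\{1,2,5\}$ or $\{1,2,3\}$. For (C), take a three-element
subset of $\{1,3,5,7\}$.

\subsection{Six summands}

Let $z\geq7$, and let $M$ be the product of the primes
$\ell\equiv3\pmod4$ with $7\leq\ell\leq z$. Define
\[
    \cP=\{p>z:p^2\equiv-1\ (\mathrm{mod}\ 5)\}
    \cup\{p>z:p^2\equiv1\ (\mathrm{mod}\ 5M)\}.
\]
For $z=7$ the permitted squares modulo $35$ are $1,4,9,29$, the set from
which the five-variable example in \cite[Section~8]{LMRV} is built. By the
prime number theorem in arithmetic progressions,
\[
    \underline d(\cP)=\frac12+\frac12\prod_{\ell\mid M}\frac2{\ell-1}
    >\frac12.
\]

Suppose that $n\equiv2\pmod5$ is a sum of six squares of elements of $\cP$,
and that $j$ of these squares are $1$ modulo $5$. Then
$2j-6\equiv2\pmod5$, which forces $j=4$. Consequently
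$n-4\equiv p^2+p'^2\pmod M$ for two primes $p,p'>z$. Since $-1$ is a
quadratic nonresidue modulo every prime $\ell\mid M$, it follows that
$(n-4,M)=1$.

Thus no integer $n$ with
\[
    n\equiv6\pmod{24},\qquad n\equiv2\pmod5,\qquad(n-4,M)>1
\]
is represented. In particular $\fd_5\geq\fd_6>1/2$, which completes the
proof of Theorem~\ref{t:main}. Relative to the progression $6\pmod{24}$,
these integers have density
\[
    \frac15\Bigl(1-\prod_{\ell\mid M}\Bigl(1-\frac1\ell\Bigr)\Bigr).
\]
This tends to $1/5$ as $z\to\infty$, because the sum of $1/\ell$ over the
primes $\ell\equiv3\pmod4$ diverges. The second part of Theorem~\ref{t:six}
follows.

\end{document}
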